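\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{cite}
\numberwithin{equation}{section}

\newcommand{\qed}{\hfill$\blacksquare$}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\G}{\Gamma}
\newcommand{\Gp}{\Gamma_+}
\newcommand{\E}{\mathcal{E}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{define}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{remarks}[thm]{Remarks}
\newenvironment{proof}{{\bf Proof.} }{\hfill$\blacksquare$\medskip}

\begin{document}
\title{Sharp Spectral Bounds on the Advantage of\\ Repulsive Interactions in Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
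\maketitle

\begin{abstract}
Repulsive interactions can destabilize a network, but they can also speed it up: Xiao and Boyd observed in 2004 that the fastest linear consensus algorithm on a graph may need negative weights. We determine how large this advantage can be. Over graphs with at most $N$ vertices and degrees at most $\Delta$, the largest factor by which negative weights increase the optimal spectral gap is of exact order $\min\{\log N,\sqrt\Delta\}$. The upper bound comes from a comparison theorem for the whole spectrum. Every stable signed Laplacian of norm one is dominated, as a quadratic form, by $O(\log N)$ times the Laplacian of a symmetric Markov chain that uses only its attractive edges. The lower bound comes from a hierarchical network in which each scale stabilizes the next. As an application we find, on every graph and to within a factor $O(\sqrt{\log N})$, the optimal running time of passive linear consensus protocols, allowing memory and time-varying, non-symmetric weights of either sign.
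\end{abstract}

\section{Introduction}

\subsection{Problem Formulation}

Let $\G$ be a simple undirected graph on a set $V$ of $N\ge2$ vertices, whose edges carry non-zero real weights $\gamma_{ij}$, and put $\gamma_{ij}=0$ on non-edges. Its {\em signed Laplacian} is
\begin{equation}
 \L(\G)_{ij}=\begin{cases}\gamma_{ij},&i\ne j,\\ -\sum_{k\ne i}\gamma_{ik},&i=j.\end{cases}
\end{equation}
We write $\Gp$ for the spanning subgraph of positive, or attractive, edges. We call $\G$ {\em stable} if $\L(\G)$ has no positive eigenvalue.

Bronski and DeVille~\cite{BD} found the best bounds on the signs of the eigenvalues of $\L(\G)$ that follow from the signs of the weights. In particular, a connected network can be stable only if $\Gp$ is connected. Later work gave stability criteria in terms of effective resistances and of moments of the weights~\cite{ZB,Chen,ABK}. Here we ask about the {\em sizes} of the eigenvalues: how much faster can a stable network be than the best purely attractive network on the same graph? Since all the weights can be multiplied by a constant, speed must be measured relative to the operator norm $\|\L(\G)\|$. The question arises in several settings.

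\begin{enumerate}
\item {\bf Speed of Consensus Algorithms} Let $G$ be a connected graph and $J=\1\1^t/N$. To compute an average one iterates $x\mapsto Wx$, where $W$ is symmetric, $W\1=\1$, and the off-diagonal entries of $W$ vanish outside the edges of $G$. The error contracts by the factor $\|W-J\|$ at each step. Define
\begin{equation}
 g(G)=\max_W\,(1-\|W-J\|),\qquad g_+(G)=\max_{W:\ W_{ij}\ge0}\,(1-\|W-J\|).
\end{equation}
The first is the optimal gap of Xiao and Boyd~\cite{XB}, whose discovery of negative optimal weights is one of the motivations of~\cite{BD}. The second is the gap of the fastest mixing Markov chain of Boyd, Diaconis and Xiao~\cite{BDX}. The ratio $g/g_+$ is the speedup due to repulsion.

\item {\bf Synchronization} For identical oscillators with symmetric diffusive coupling, a standard measure of synchronizability is the ratio of the slowest non-trivial Laplacian eigenvalue to the fastest~\cite{BP}. Negative couplings are known to be able to improve synchronization~\cite{NM}, and one would like to know by how much.

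\item {\bf Accelerated Protocols} With one step of memory the consensus time drops from order $1/g_+$ to order $1/\sqrt{g_+}$~\cite{MGS}. It is natural to ask whether more memory, together with signed, directed or time-varying weights, can do much better on some graphs.
\end{enumerate}

A small example shows where a speedup can come from.

\begin{example}\label{exa:hub}
Join a vertex with value $y$ to three vertices with values $f_a,f_o,f_b$, using weights $k$, $9-2k$, $k$. The energy of these edges is
\[
 k(y-f_a)^2+(9-2k)(y-f_o)^2+k(y-f_b)^2 .
\]
For the straight profile $(f_a,f_o,f_b)=(-1,0,1)$ its minimum over $y$ is $2k$, whereas non-negative weights with the same sum give at most $9$. For the bent profile $(1,0,1)$ the minimum is $2k-4k^2/9$, which is negative when $k\ge5$. So the device resists stretching very well, but it buckles. We will see that the buckling can be prevented by placing similar devices, with parameter $k-1$, between $a$ and $o$ and between $o$ and $b$. Each doubling of the length then allows one more unit of repulsion.
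\end{example}

We prove that this mechanism is, up to a constant, the best there is:
\begin{equation}\label{eq:answer}
 \max_G\frac{g(G)}{g_+(G)}\asymp\min\{\log N,\sqrt\Delta\},
\end{equation}
where $G$ ranges over connected graphs with at most $N$ vertices and degrees at most $\Delta$. The upper bound applies to all the eigenvalues at once, and it holds even if repulsive edges may be added between arbitrary pairs of vertices.

The closest earlier work concerns $g_+$ alone. Roch~\cite{Roch}, Olesker-Taylor and Zanetti~\cite{OZ}, Jain, Pham and Vuong~\cite{JPV}, and Kwok, Lau and Tung~\cite{KLT} related it to vertex expansion by Cheeger inequalities. Jarret~\cite{Jarret} gave Cheeger-type bounds for matrices with entries of either sign. Such inequalities lose a square, and so leave room for a speedup that is polynomial in $N$. The bound $O(\sqrt\Delta)$ in~\eqref{eq:answer} is elementary. To our knowledge the logarithmic bound and the matching construction are new. Section~\ref{sec:main} proves both, Section~\ref{sec:ref} discusses the hypothesis of stability and the Cheeger bounds, and Section~\ref{sec:apps} treats the second and third problems above.

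\section{Main Theorem}\label{sec:main}

\subsection{Preliminaries}

The letters $C$ and $c$ denote positive absolute constants, which may change from line to line. Logarithms are natural, and $B(x,\rho)$ is a closed Euclidean ball.

\begin{define}
Let $\G$ be a signed graph and put $A=-\L(\G)$.
\begin{itemize}
\item For a map $F$ from $V$ to a real Hilbert space, put $\|F\|^2=\sum_i|F_i|^2$ and $(AF)_i=\sum_jA_{ij}F_j$. The {\em energy} of $F$ is
\[
 \E(F)=\sum_i\ip{F_i}{(AF)_i}=\sum_{\{i,j\}}\gamma_{ij}|F_i-F_j|^2 .
\]
\item Given $h:V\to[0,\infty)$, we call $F$ {\em $h$-admissible} if $|F_i-F_j|\le\max(h_i,h_j)$ for every edge $ij$ of $\Gp$.
\item A {\em chain} on a graph is a symmetric matrix $P$ with non-negative entries and $P\1=\1$, whose off-diagonal entries vanish outside the edges.
\item We write $X\preceq Y$ if $Y-X$ is positive semi-definite.
\end{itemize}
\end{define}

The following reduction uses the same duality as Roch's formula for the fastest mixing chain~\cite{Roch}.

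\begin{lem}\label{lem:dual}
Let $\Lambda>0$, and suppose that $\E(F)\le\Lambda\|h\|^2$ for every $h$ and every $h$-admissible $F$. Then $A\preceq2\Lambda(I-P)$ for some chain $P$ on $\Gp$.
\end{lem}

\begin{proof}
Let $X$ be positive semi-definite with trace one, and write it as the Gram matrix of vectors $F_i$. Then $\tr(AX)=\E(F)$ and $\tr((I-P)X)=\sum_{\{i,j\}}P_{ij}|F_i-F_j|^2$. A chain amounts to a choice of non-negative edge weights with sum at most one at each vertex. By linear programming duality there are $q_i\ge0$ with $q_i+q_j\ge|F_i-F_j|^2$ on the edges of $\Gp$ and $\sum_iq_i=\max_P\tr((I-P)X)$. The map $F$ is admissible for $h_i=\sqrt{2q_i}$. Hence
\[
 \min_X\max_P\ \tr\big((2\Lambda(I-P)-A)X\big)\ge0 .
\]
Both variables range over compact convex sets and the function is affine in each. By the minimax theorem a single $P$ works for all $X$.
\end{proof}

\subsection{Statement and proof of main theorem}

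\begin{thm}\label{thm:main}
Let $\G$ be a stable signed graph on $N\ge2$ vertices, and suppose that $\Gp$ has degrees at most $\Delta$. Then there is a chain $P$ on $\Gp$ such that
\begin{equation}\label{eq:main}
 -\L(\G)\preceq C\min\{\log N,\sqrt\Delta\}\,\|\L(\G)\|\,(I-P).
\end{equation}
In particular, every connected graph $G$ with $N\ge2$ vertices and degrees at most $\Delta$ satisfies
\begin{equation}\label{eq:gap}
 g_+(G)\le g(G)\le C\min\{\log N,\sqrt\Delta\}\,g_+(G).
\end{equation}
Both bounds are sharp: for all $N\ge2$ and $\Delta\ge1$ there is a connected graph $G$, with at most $N$ vertices and degrees at most $\Delta$, such that
\begin{equation}\label{eq:sharp}
 g(G)\ge c\min\{\log N,\sqrt\Delta\}\,g_+(G).
\end{equation}
\end{thm}

\begin{remark}
Nothing is assumed about the negative edges beyond stability. The chain $P$ is generally not obtained by deleting them and rescaling; the positive edges have to be reweighted. For given $\G$, finding $P$ is a semi-definite program.
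\end{remark}

The idea behind the logarithmic bound is to estimate the largest energy $D$ of an admissible map in terms of its own square root. Near each point $F_i$ we write the quadratic function $|x-F_i|^2$ as a {\em linear} functional of a second Lipschitz map. The second map is again admissible, so its energy is at most $D$, and stability lets us apply the Cauchy--Schwarz inequality.

At a single length scale the cost of this linearization is the logarithm of the local volume growth, and these costs telescope. That way of summing over scales is borrowed from metric embedding theory~\cite{FRT,KLMN}. At each scale we project a net to low dimension at random and extend the projection, in the manner of Johnson and Lindenstrauss~\cite{JL} and Gottlieb and Krauthgamer~\cite{GK}. They extend by Kirszbraun's theorem. We need a version with a purely local hypothesis, and we prove it first.

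\begin{lem}\label{lem:ext}
Let $Z\subset\R^d$ be finite, and let $y_z\in\R^m$, $z\in Z$, satisfy $|y_z-y_{z'}|\le1$ whenever $|z-z'|\le20$. Put $\Omega=\{x:\dist(x,Z)\le2\}$. There is a map $T:\Omega\to\R^m$ such that
\[
 |T(x)-y_z|\le1\ \text{ if }|x-z|\le2,\qquad |T(x)-T(x')|\le|x-x'|\ \text{ if }|x-x'|\le1 .
\]
For fixed $Z$ and $x$, the value $T(x)$ depends continuously on $(y_z)$.
\end{lem}

\begin{proof}
For a probability vector $p$ on $Z$ put $\bar z=\sum p_zz$ and $\bar y=\sum p_zy_z$. For $x\in\Omega$ define
\begin{align}
 Q_x(p)&=\sum p_z|z-x|^2+|\bar z-x|^2-\sum p_z|y_z-\bar y|^2\notag\\
 &=\sum p_z(|z|^2-|y_z|^2)+|\bar z|^2+|\bar y|^2-4\ip{\bar z}{x}+2|x|^2.\label{eq:Q}
\end{align}
Let $Y$ be any set of diameter at most $20$ with $Z\cap B(x,9)\subset Y\subset Z$, and let $p$ minimize $Q_x$ among probability vectors on $Y$. By~\eqref{eq:Q} and first-order optimality, every probability vector $p'$ on $Y$ satisfies
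\begin{equation}\label{eq:convex}
 Q_x(p')-Q_x(p)\ge|\bar z'-\bar z|^2+|\bar y'-\bar y|^2 .
\end{equation}
In particular, all minimizers have the same $\bar y$.

We claim that $p$ is supported in $B(x,9)$. Choose $z_0\in Z\cap B(x,2)$. Since $|y_z-\bar y|\le1$ for all $z\in Y$,
\[
 |\bar z-x|^2-1\le Q_x(p)\le Q_x(\delta_{z_0})\le8,
\]
so $|\bar z-x|\le3$. Up to a term independent of $z$, the derivative of~\eqref{eq:Q} in $p_z$ is
\[
 |z-x|^2+2\ip{\bar z-x}{z-x}-|y_z-\bar y|^2 .
\]
If $p_z>0$, this cannot exceed its value at $z_0$, which is at most $16$. Thus $|z-x|^2-6|z-x|-1\le16$, which gives $|z-x|<9$.

It follows that $T(x)=\bar y$ does not depend on the choice of $Y$. The first required inequality was noted above. Continuity in $(y_z)$ follows from compactness of the simplex and uniqueness of $\bar y$. If $|x-x'|\le1$, the set $Y=Z\cap B(x,10)$ serves for both points. Let $p,p'$ be the two minimizers. Adding~\eqref{eq:convex} to its counterpart at $x'$ gives
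\[
 2|\bar z'-\bar z|^2+2|\bar y'-\bar y|^2\le4\ip{\bar z'-\bar z}{x'-x}\le2|\bar z'-\bar z|^2+2|x'-x|^2,
\]
which is the second inequality.
\end{proof}

Next we linearize the squared distance at one scale. The inequality in part (c) is what allows the negative edges to be arbitrary.

\begin{lem}\label{lem:scale}
Let $r>0$, let $m\ge1$ be an integer, and put $R=16r\sqrt m$. Let $Z\subset U\subset\R^d$ be finite non-empty sets. Suppose that every point of $U$ is within distance $R$ of $Z$, and that $|Z\cap B(z,20R)|\le e^m$ for all $z\in Z$. Then there are a real Hilbert space $H$, a map $\Phi:\R^d\to H$, and vectors $a_u\in H$, $u\in U$, such that:
\begin{enumerate}
\item[(a)] $|a_u|\le CR$, $|\Phi(x)|\le CR$ and $|\Phi(x)-\Phi(x')|\le C|x-x'|$;
\item[(b)] $\Phi(x)=0$ if $\dist(x,U)\ge R/8$;
\item[(c)] $\ip{a_u}{\Phi(x)}\le|x-u|^2$ for all $x$, with equality if $|x-u|\le r$.
\end{enumerate}
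\end{lem}

\begin{proof}
By scaling we may take $R=1$.

{\em A random projection.} Let $\Pi$ be an $m\times d$ matrix of independent centered Gaussians of variance $1/m$. Let $\xi$ be uniform on $\{\pm1\}^m$ and independent of $\Pi$. The linear function $f(x)=\ip{\xi}{\Pi x}$ has $\mathbb Ef(x)^2=|x|^2$. Write $\|\cdot\|_q$ for the $L^q$ norm of a random variable or vector, $2\le q<\infty$. We use Gaussian concentration and Khintchine's inequality in the forms
\begin{equation}\label{eq:prob}
 \mathbb P\big(|\Pi x|>(1+t)|x|\big)\le e^{-mt^2/2},\qquad \|\ip{\xi}{v}\|_q\le C_q\|v\|_q,
\end{equation}
where $t\ge0$, the random vector $v$ depends only on $\Pi$, and $C_q$ depends only on $q$.

For $z\in Z$ let $\lambda_z$ be the least positive integer such that $|\Pi(z-z')|\le\lambda_z$ for all $z'\in Z\cap B(z,20)$. For $t\ge2$ a union bound gives
\[
 \mathbb P(\lambda_z>21+20t)\le e^{m(1-t^2/2)}\le e^{1-t^2/2},
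\]
so $\|\lambda_z\|_q\le C_q$. For each $u\in U$ fix $z(u)\in Z\cap B(u,1)$ and put $\ell(u)=\lambda_{z(u)}$. For each integer $\ell\ge1$ define the random sets
\[
 Z_\ell=\{z\in Z:\lambda_z=\ell\},\qquad U_\ell=\{u\in U:\ell(u)=\ell\}.
\]
Lemma~\ref{lem:ext} applies to $Z_\ell$ with $y_z=\Pi z/\ell$. It gives maps $T_\ell:\Omega_\ell\to\R^m$ that depend measurably on $\Pi$. (The distance to an empty set is infinite.) On $\Omega_\ell$ put
\[
 t_\ell(x)=\ip{\xi}{T_\ell(x)},\qquad s_\ell(x)=f(x)/\ell-t_\ell(x),
\]
and let both functions vanish elsewhere. Finally put $\eta_\ell(x)=\min\{1,(2-16\dist(x,U_\ell))_+\}$.

{\em Moment bounds.} Fix $x$, and fix a point $z_x\in Z$ nearest to $x$. If $x\in\Omega_\ell$, there is $z\in Z_\ell\cap B(x,2)$. Then $|x-z_x|\le2$ and $|z-z_x|\le4$, so
\[
 |\Pi x/\ell-T_\ell(x)|\le|\Pi(x-z_x)|+|\Pi(z_x-z)|/\ell+|y_z-T_\ell(x)|\le|\Pi(x-z_x)|+2 .
\]
The right side does not involve $\ell$, and $\ell(u)$ depends only on $\Pi$. So~\eqref{eq:prob} gives
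\begin{equation}\label{eq:s}
 \|s_\ell(x)\|_q\le C_q,\qquad\|s_{\ell(u)}(u)\|_q\le C_q .
\end{equation}
Now let $|x-x'|\le1/2$, and let $E$ be the event that $x,x'\in\Omega_\ell$. Outside $E$ we have $\eta_\ell(x)=\eta_\ell(x')=0$. By Lemma~\ref{lem:ext} and~\eqref{eq:prob},
\begin{equation}\label{eq:incr}
 \|1_E\,(t_\ell(x)-t_\ell(x'))\|_q+\|1_E\,(s_\ell(x)-s_\ell(x'))\|_q\le C_q|x-x'| .
\end{equation}
For $j\in\{0,1,2\}$ and $\omega\in\R$ put $b_{\ell,j,\omega}(x)=\eta_\ell(x)s_\ell(x)^je^{\mathrm i\omega t_\ell(x)}$. Since $\eta_\ell$ is $16$-Lipschitz, \eqref{eq:s}, \eqref{eq:incr} and H\"older's inequality give
\begin{equation}\label{eq:b}
 \|b_{\ell,j,\omega}(x)\|_2\le C,\qquad\|b_{\ell,j,\omega}(x)-b_{\ell,j,\omega}(x')\|_2\le C(1+|\omega|)|x-x'| .
\end{equation}
When $|x-x'|>1/2$ the second bound follows from the first.

{\em The map $\Phi$.} Let $d\mu=d\omega/(1+\omega^4)$. Let $H$ be the space of complex square-integrable functions of $(\ell,j,\omega,\Pi,\xi)$, for counting measure in $\ell$ and $j$, the measure $\mu$ in $\omega$, and the law of $(\Pi,\xi)$. We use the real part of the usual inner product. Define $\Phi(x)=\ell^{-1}b_{\ell,j,\omega}(x)$. Property (b) is clear, and~\eqref{eq:b} gives the two bounds on $\Phi$ in (a).

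{\em The vectors $a_u$.} Fix a smooth compactly supported function $\chi:\R\to[0,1]$ equal to one on $[-1,1]$. Fourier inversion for $\chi(\tau)$, $\tau\chi(\tau)$ and $\tau^2\chi(\tau)$ gives, for all real $\tau,s,\sigma$,
\[
 \chi(\tau)(\tau+s-\sigma)^2=\sum_{j=0}^2s^j\int c_j(\omega,\sigma)e^{\mathrm i\omega\tau}\,d\mu(\omega),\qquad|c_j(\omega,\sigma)|\le C(1+\sigma^2).
\]
Let $a_u$ be the complex conjugate of
\[
 1_{\{\ell=\ell(u)\}}\,\ell^3\,c_j(\omega,s_\ell(u))\,e^{-\mathrm i\omega t_\ell(u)} .
\]
Then $|a_u|^2\le C\,\mathbb E\big[\ell(u)^6(1+s_{\ell(u)}(u)^2)^2\big]\le C$, which completes (a). Since $\ell(t_\ell+s_\ell)=f$ on $\Omega_\ell$,
\[
 \ip{a_u}{\Phi(x)}=\mathbb E\Big[\eta_{\ell(u)}(x)\,\chi\big(t_{\ell(u)}(x)-t_{\ell(u)}(u)\big)\,(f(x)-f(u))^2\Big].
\]
Both cutoffs lie in $[0,1]$, so this is at most $|x-u|^2$. Suppose that $|x-u|\le r=1/(16\sqrt m)$. Then, for every outcome, $\eta_{\ell(u)}(x)=1$ and $|t_{\ell(u)}(x)-t_{\ell(u)}(u)|\le\sqrt m\,|x-u|\le1$. Both cutoffs equal one, and (c) follows.
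\end{proof}

We now choose the dimension $m$ separately at each vertex. Let $F:V\to\R^d$, and suppose that the $h_i$ are integer powers of two taking at most $C\log N$ distinct values. Put $\nu(x,\rho)=|\{j:F_j\in B(x,\rho)\}|$.

\begin{define}
For $i\in V$ let $m_i$ be the least $m\in\{1,4,16,\dots\}$ such that
\begin{equation}\label{eq:growth}
 \nu(F_i,64R)\le e^m\,\nu(F_i,R/2),\qquad\text{where }R=16h_i\sqrt m .
\end{equation}
It exists because $1\le\nu(F_i,\cdot)\le N$. The {\em type} of $i$ is the pair $(h_i,m_i)$, and $V_\kappa$ is the set of vertices of type $\kappa$. In sums over types we write $\kappa=(r,m)$ and $R=16r\sqrt m$.
\end{define}

\begin{lem}\label{lem:types}
For each type $\kappa=(r,m)$ that occurs, Lemma~\ref{lem:scale} applies to $U=F(V_\kappa)$. The resulting maps $\Phi_\kappa$ satisfy, for every $j\in V$,
\begin{equation}\label{eq:overlap}
 \sum_{\kappa:\ \Phi_\kappa(F_j)\ne0}m\le C\log N .
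\end{equation}
\end{lem}

\begin{proof}
Let $Z$ be a maximal subset of $U$ with mutual distances greater than $R$. Every point of $U$ is within distance $R$ of $Z$. Given $z\in Z$, choose $z_0\in Z\cap B(z,20R)$ minimizing $\nu(\cdot,R/2)$. The balls of radius $R/2$ about the points of $Z\cap B(z,20R)$ are disjoint and lie in $B(z_0,64R)$. By~\eqref{eq:growth} there are at most $e^m$ of them. This proves the first claim.

Types with $m=1$ contribute at most $C\log N$ to~\eqref{eq:overlap}. Suppose that $m>1$ and $\Phi_\kappa(F_j)\ne0$. Then $|F_j-F_i|<R/8$ for some $i\in V_\kappa$. Since~\eqref{eq:growth} fails at $i$ for $m/4$,
\[
 e^{m/4}<\frac{\nu(F_i,32R)}{\nu(F_i,R/4)}\le\frac{\nu(F_j,64R)}{\nu(F_j,R/8)} .
\]
A type is determined by $R$, a power of two, and $m$, a power of four. Summing first the geometric series in $m$, we find that these types contribute at most
\[
 \frac{16}3\sum_{R\in2^{\mathbb Z}}\log\frac{\nu(F_j,64R)}{\nu(F_j,R/8)}\le\frac{16}{3}\cdot9\log N,
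\]
because the sum splits into nine telescoping series.
\end{proof}

{\noindent\bf Proof of Theorem~\ref{thm:main}, upper bounds.} We may assume that $A=-\L(\G)$ has norm one. Stability gives $0\preceq A\preceq I$, and so $A^2\preceq A$. Hence every Hilbert-valued map $\Psi$ on $V$ satisfies
\begin{equation}\label{eq:stab}
 \|A\Psi\|^2\le\E(\Psi)\le\|\Psi\|^2 .
\end{equation}

Each row of $A$ has Euclidean length at most one, so the positive weights at a vertex sum to at most $\sqrt\Delta$. The chain with off-diagonal entries $\max(\gamma_{ij},0)/\sqrt\Delta$ therefore satisfies $A\preceq\sqrt\Delta\,(I-P)$.

For the logarithmic bound we use Lemma~\ref{lem:dual}. Fix $h$, and let $D$ be the supremum of the energies of $h$-admissible maps. It is finite, being at most $\sum_{\gamma_{ij}>0}\gamma_{ij}\max(h_i,h_j)^2$. We must show that $D\le C\|h\|^2\log N$, and we may assume $h\ne0$. Replace $h_i$ by the least integer power of two that is at least $\max(h_i,\|h\|/\sqrt N)$. This does not decrease $D$, multiplies $\|h\|^2$ by at most $8$, and leaves at most $2+\frac12\log_2N$ distinct values.

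Let $F$ be admissible. We may suppose that it takes values in $\R^N$. Apply Lemma~\ref{lem:types}, put $\Psi_\kappa(j)=\Phi_\kappa(F_j)$, and for $i\in V_\kappa$ write $a_i$ for the corresponding vector $a_{F_i}$. Let $\theta_r(j)$ be $1$, $\frac12$ or $0$ according as $h_j<r$, $h_j=r$ or $h_j>r$. For $i\in V_\kappa$ and $j\ne i$ we claim that
\begin{equation}\label{eq:edge}
 \gamma_{ij}\,\theta_r(j)\,|F_i-F_j|^2\le\gamma_{ij}\,\theta_r(j)\,\ip{a_i}{\Psi_\kappa(j)} .
\end{equation}
If $\gamma_{ij}\le0$ this follows from the inequality in Lemma~\ref{lem:scale}(c). If $\gamma_{ij}>0$ and $\theta_r(j)\ne0$, then $|F_i-F_j|\le r$ by admissibility, and equality holds.

Sum~\eqref{eq:edge} over all ordered pairs. Since $\theta_{h_i}(j)+\theta_{h_j}(i)=1$ and $\ip{a_i}{\Psi_\kappa(i)}=0$, we get
\[
 0\le\E(F)\le-\sum_\kappa\sum_{i\in V_\kappa}\ip{a_i}{(A(\theta_r\Psi_\kappa))_i}.
\]
We have $|a_i|^2\le Cm\,h_i^2$. Apply the Cauchy--Schwarz inequality, write $\theta_r\Psi_\kappa=\Psi_\kappa-(1-\theta_r)\Psi_\kappa$, and use~\eqref{eq:stab}. The result is
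\begin{equation}\label{eq:CS}
 \E(F)^2\le C\|h\|^2\Big(\sum_\kappa m\,\E(\Psi_\kappa)+\sum_\kappa m\,\|(1-\theta_r)\Psi_\kappa\|^2\Big).
\end{equation}

The first sum is the energy of $\Psi=\bigoplus_\kappa\sqrt m\,\Psi_\kappa$. Only types that are non-zero at $i$ or at $j$ contribute to $\Psi(i)-\Psi(j)$. So Lemma~\ref{lem:scale}(a) and~\eqref{eq:overlap} give
\[
 |\Psi(i)-\Psi(j)|^2\le C\log N\,|F_i-F_j|^2 .
\]
Thus $\Psi/\sqrt{C\log N}$ is admissible, and the first sum is at most $CD\log N$.

In the second sum, vertex $j$ contributes only to types with $r\le h_j$. For these $|\Psi_\kappa(j)|^2\le Cm\,h_j^2$. The second sum is therefore at most
\[
 C\sum_jh_j^2\sum_{\kappa:\ \Psi_\kappa(j)\ne0}m^2\le C\|h\|^2\log^2N .
\]
Put $X=\|h\|^2\log N$ and take the supremum over $F$ in~\eqref{eq:CS}. We obtain $D^2\le C(DX+X^2)$, so $D\le CX$. This proves~\eqref{eq:main}.

For~\eqref{eq:gap}, the first inequality is trivial, and $g_+(G)>0$ because $G$ is connected. Let $W$ attain $g(G)$. Then $W-I$ is a stable signed Laplacian supported on $G$, with $g(G)(I-J)\preceq I-W\preceq2I$. Let $\Lambda$ be the factor $C\min\{\log N,\sqrt\Delta\}$ in~\eqref{eq:main}. We obtain a chain $P$ on $G$ with $g(G)(I-J)\preceq2\Lambda(I-P)$. The chain $(I+P)/2$ has non-negative spectrum, so $g_+(G)\ge g(G)/(4\Lambda)$.\qed

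\subsection{A hierarchical network attaining the bound}

It remains to prove~\eqref{eq:sharp}. We do so by nesting copies of Example~\ref{exa:hub}.

\begin{prop}\label{prop:example}
For every integer $K\ge1$ there is a connected graph $G_K$, with at most $16^K$ vertices and degrees at most $4K^2$, such that
\[
 g(G_K)\ge c\,4^{-K},\qquad g_+(G_K)\le\frac{3}{2K}\,4^{-K}.
\]
\end{prop}

This gives~\eqref{eq:sharp} on taking $K=\lfloor\min\{\log_{16}N,\sqrt\Delta/2\}\rfloor$. If that number is zero, a single edge will do.

We use the existence of cubic expanders: there is $\delta>0$ such that, for every even $M\ge4$, some simple $3$-regular graph on $M$ vertices has Laplacian spectral gap at least $\delta$. For large $M$ a random cubic graph has this property~\cite{Friedman}, and for the remaining $M$ one can take any connected cubic graph.

\begin{define}
Put $M=2^{K+1}K^2$. An {\em interval of level $k$}, $0\le k\le K$, is an interval $[a,b]\subset[0,2^K]$ of length $2^k$ whose endpoints are multiples of $2^k$. The graph $G_K$ and its signed weights are as follows.
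\begin{itemize}
\item For each $s=0,1,\dots,2^K$ there is a {\em cluster} of $M$ vertices carrying a cubic expander. Its edges have weight $498/\delta$.
\item For each interval $[a,b]$ of level $k\ge1$, with midpoint $o$, there are $2^{K-k}$ further vertices, called {\em hubs} of level $k$.
\item Each such hub sends a {\em bundle} of $K^2$ edges to each of the clusters $a$, $o$, $b$. The three bundles have total weights $k$, $9-2k$, $k$, divided equally among their edges. No cluster vertex meets more than one bundle edge.
\end{itemize}
\end{define}

The last requirement can be met, since fewer than $2^{K+1}$ bundles enter any cluster. The degrees are at most $\max(4,3K^2)$. There are $4^{K-k}$ hubs of level $k$, so the number of vertices is at most $(2^K+1)M+4^K/3\le4K^24^K\le16^K$.

\medskip
{\noindent\bf Proof of Proposition~\ref{prop:example}.} Let $A$ and $\E$ refer to these weights.

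{\em The norm.} Every bundle edge has weight at most $7/K$ in absolute value. The bundle edges form vertex-disjoint stars with $3K^2$ edges each, so their weighted adjacency matrix has norm at most $\sqrt{147}$. The weighted adjacency matrix of the expanders has bounded norm. The diagonal of $A$ equals $9$ at the hubs and is bounded on the clusters. Hence $\|A\|\le C$.

{\em The energy.} Let $x$ be a real function on the vertices. On cluster $s$ write $x_v=f_s+\epsilon_v$, where $f_s$ is the mean over the cluster. For an interval $[a,b]$ put $\alpha=f_b-f_a$ and, if its level is positive, $\beta=f_a+f_b-2f_o$. For a hub of this interval with value $y$ put $\zeta=y-f_o$. Define
\[
 S_k=2^{K-k}\sum_{\text{intervals of level }k}\alpha^2,\qquad \Sigma=\sum_{k=1}^KkS_{k-1},\qquad Y=\sum_{\text{hubs}}\zeta^2 .
\]
The increments of $f$ on the two halves of an interval are $(\alpha\pm\beta)/2$. Therefore
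\begin{equation}\label{eq:haar}
 \sum_{\text{hubs of level }k}(\alpha^2+\beta^2)=S_{k-1},\qquad\sum_{\text{hubs of level }k}\beta^2=S_{k-1}-S_k .
\end{equation}
In particular, $S_k$ is non-increasing.

Suppose first that $\epsilon=0$. The edges at a hub of level $k$ have energy
\[
 9\zeta^2-2k\zeta\beta+\frac k2(\alpha^2+\beta^2)\ge\zeta^2-\frac{k^2}8\beta^2+\frac k2(\alpha^2+\beta^2).
\]
Summation by parts gives
\[
 \sum_{k=1}^Kk^2(S_{k-1}-S_k)=\sum_{k=1}^K(2k-1)S_{k-1}-K^2S_K\le2\Sigma .
\]
By~\eqref{eq:haar}, the bundles have total energy at least $Y+\Sigma/4$.

For general $\epsilon$, consider a bundle of total weight $\sigma$ from a hub with value $y$ to cluster $s$. Let $\rho^2=\sum\epsilon_v^2$, with $\rho\ge0$, where $v$ runs over its $K^2$ endpoints in the cluster. Since $|\sigma|\le7K$, the presence of $\epsilon$ changes the energy of the bundle by
\[
 \frac{\sigma}{K^2}\sum_v\big(\epsilon_v^2-2(y-f_s)\epsilon_v\big)\ge-7\rho^2-14|y-f_s|\rho\ge-\frac{(y-f_s)^2}{10}-497\rho^2 .
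\]
At each hub the three values of $(y-f_s)^2$ sum to at most $5\zeta^2+\alpha^2+\beta^2$. The bundles have disjoint sets of endpoints in the clusters, so the total change is at least $-Y/2-\Sigma/10-497\|\epsilon\|^2$. The expanders contribute at least $498\|\epsilon\|^2$. Altogether,
\begin{equation}\label{eq:coercive}
 \E(x)\ge\|\epsilon\|^2+Y/2+\Sigma/8 .
\end{equation}

{\em The signed gap.} Monotonicity of the $S_k$ gives $S_k\le4\Sigma/(k+1)^2$ for $0\le k\le K$. The binary expansion of $s$ splits $[0,s]$ into intervals of distinct levels, and a given interval of level $k$ is used for at most $2^k$ values of $s$. By the triangle inequality in $\ell^2$,
\[
 \Big(\sum_s(f_s-f_0)^2\Big)^{1/2}\le\sum_{k=0}^K\big(2^k\,2^{k-K}S_k\big)^{1/2}\le2^{1-K/2}\sqrt\Sigma\,\sum_{k=0}^K\frac{2^k}{k+1}\le C\,\frac{2^{K/2}}K\sqrt\Sigma .
\]
Each $s$ serves as the midpoint for at most $M$ hubs. Hence, by~\eqref{eq:coercive},
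\[
 \|x-Jx\|^2\le\sum_v(x_v-f_0)^2\le\|\epsilon\|^2+2Y+3M\sum_s(f_s-f_0)^2\le C\,4^K\E(x).
\]
So the network is connected and stable, and $W=I-A/\|A\|$ shows that $g(G_K)\ge c\,4^{-K}$.

{\em The attractive gap.} Let $x=s$ on cluster $s$, and let $x=o$ at the hubs of an interval with midpoint $o$. For any chain $P$ on $G_K$, only edges at hubs contribute to $x^t(I-P)x$. Thus
\[
 x^t(I-P)x\le\sum_{k=1}^K4^{K-k}4^{k-1}=K4^{K-1},\qquad\|x-Jx\|^2\ge M\sum_s(s-2^{K-1})^2\ge\frac{M8^K}{12}.
\]
The quotient of these two bounds is $\frac3{2K}4^{-K}$. This proves the proposition, and completes the proof of Theorem~\ref{thm:main}.\qed

\begin{remark}
The graph $G_K$ has average degree at most $5$. So the maximum degree in Theorem~\ref{thm:main} cannot be replaced by the average degree. We have not tried to optimize any of the constants.
\end{remark}

\section{Refinements}\label{sec:ref}

In this section we show that the logarithmic bound depends on stability, and we compare it with what isoperimetry gives.

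\subsection{The role of stability}

The proof of the bound $\sqrt\Delta$ in~\eqref{eq:main} did not use stability. For unstable networks nothing better is true.

\begin{example}
Let $\G$ be a star with center $0$, with $n$ edges of weight $1$ and $n$ edges of weight $-1$. Then $\|\L(\G)\|\le1+\sqrt{2n}$. Suppose that $-\L(\G)\preceq\Lambda\|\L(\G)\|(I-P)$ for a chain $P$ on $\Gp$. The diagonal entry at the leaf $i$ of a positive edge gives $1\le\Lambda\|\L(\G)\|P_{0i}$. Summing over these leaves gives $\Lambda\ge n/(1+\sqrt{2n})$. Stability thus lowers the worst comparison constant from order $\sqrt N$ to order $\log N$.
\end{example}

\subsection{Comparison to the Cheeger inequality}

The vertex expansion of $G$ is $\psi(G)=\min|\partial S|/|S|$. Here $0<|S|\le N/2$, and $\partial S$ is the set of vertices outside $S$ with a neighbor in $S$. For $\Delta\ge2$ it is known that $g_+\ge c\,\psi^2/\log\Delta$~\cite{JPV,KLT}. The easy direction extends to signed weights, by an argument of the kind used for separator bounds~\cite{Haemers}.

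\begin{prop}
Every connected graph satisfies $g(G)\le4\psi(G)$.
\end{prop}

\begin{proof}
Let $W$ attain $g(G)$ and put $A=I-W$, so that $0\preceq A\preceq2I$. The vector $A\1_S$ has sum zero and is supported on $S\cup\partial S$. By the Cauchy--Schwarz inequality for the form $A$,
\[
 \E(\1_S)=-\1_{\partial S}^tA\1_S\le\big(2|\partial S|\,\E(\1_S)\big)^{1/2}.
\]
Hence $\E(\1_S)\le2|\partial S|$, while $\|\1_S-J\1_S\|^2\ge|S|/2$.
\end{proof}

Together the two inequalities give $g\le C\sqrt{g_+\log\Delta}$. This would allow repulsion to reduce a consensus time $t$ to about $\sqrt t$. Theorem~\ref{thm:main} shows that it cannot go below order $t/\log N$.

\section{Applications}\label{sec:apps}

Throughout this section $G$ is connected, with $N\ge2$ vertices and degrees at most $\Delta$, and $\Lambda=\min\{\log N,\sqrt\Delta\}$.

\subsection{Synchronizability and resistance}

Let $0=\lambda_1(\G)\le\dots\le\lambda_N(\G)$ be the eigenvalues of $-\L(\G)$ for a stable network $\G$.

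\begin{prop}
Let $\G$ be a stable network on the vertices of $G$ whose positive edges lie in $G$. Its negative edges may lie anywhere. Then there is a purely attractive network $\G'$ supported on $G$ such that
\[
 \lambda_N(\G')\le\lambda_N(\G),\qquad\lambda_k(\G')\ge\frac{c}{\Lambda}\,\lambda_k(\G)\quad\text{for all }k .
\]
\end{prop}

\begin{proof}
With $P$ as in~\eqref{eq:main}, take $-\L(\G')=\frac12\lambda_N(\G)(I-P)$ and apply the Courant--Fischer theorem.
\end{proof}

So for symmetric coupling, repulsion improves the optimal synchronizability ratio $\lambda_2/\lambda_N$ by a factor of at most $C\Lambda$. The graphs $G_K$ show that this is sharp. (An attractive Laplacian has the form $\lambda_N(P-I)$ for a chain $P$, so the test function used above bounds its ratio too.) At a given value of $\lambda_N$, the same factor bounds the improvement in the total effective resistance $N\sum_{k\ge2}\lambda_k^{-1}$.

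\subsection{Consensus with memory and time-varying weights}

\begin{define}
In a {\em passive protocol} on $G$, vertex $i$ stores a vector in a Euclidean space $H_i$ of any dimension, with a distinguished unit vector $e_i$. The input $x\in\R^N$ is stored as $\iota x=(x_ie_i)_i$. Round $k$ applies a linear map $U_k$ on $\bigoplus_iH_i$ with three properties:
\begin{itemize}
\item its $(i,j)$ block vanishes unless $i=j$ or $ij$ is an edge;
\item consensus is an equilibrium, that is, $U_k\iota\1=\iota\1$;
\item the total stored energy does not increase, that is, $\|U_k\|\le1$.
\end{itemize}
Let $\mathcal T(G)$ be the least $n$ for which some passive protocol achieves $\|\iota^tU_n\cdots U_1\iota-J\|\le\frac12$.
\end{define}

No symmetry or positivity is required of the $U_k$. Even so, the fastest mixing chain nearly determines $\mathcal T(G)$.

\begin{thm}\label{thm:passive}
For every connected graph $G$,
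\[
 \frac{c}{\sqrt{\Lambda\,g_+(G)}}\le\mathcal T(G)\le\frac{6}{\sqrt{g_+(G)}} .
\]
\end{thm}

\begin{proof}
Take a protocol that succeeds in $n$ rounds, and put $A_k=I-\frac12\iota^t(U_k+U_k^t)\iota$. This matrix is symmetric and supported on $G$, and $0\preceq A_k\preceq2I$. Also $\1^tA_k\1=0$, so $A_k\1=0$. The average $\bar A$ of $A_1,\dots,A_n$ has the same properties. Passivity gives $\|U_k\iota x-\iota x\|^2\le2x^tA_kx$. For a unit vector $x\perp\1$, telescoping then yields
\[
 \frac12\le\|U_n\cdots U_1\iota x-\iota x\|\le\sum_{k=1}^n\|U_k\iota x-\iota x\|\le n\,(2x^t\bar Ax)^{1/2}.
\]
The matrix $W=I-\bar A/2$ therefore shows that $g(G)\ge1/(16n^2)$. The lower bound now follows from~\eqref{eq:gap}.

For the upper bound we realize the second-order scheme of~\cite{MGS} as a damped version of Szegedy's walk~\cite{Szegedy}. Let $P$ attain $g_+=g_+(G)$. If $g_+=1$ then $P=J$ and one round suffices. Otherwise choose $\beta\in(0,1)$ with $2\sqrt\beta=(1+\beta)(1-g_+)$. Give $H_i$ a coordinate $(i,j)$ for each $j$ equal or adjacent to $i$, and put $e_i=(\sqrt{P_{ij}})_j$. Let $S$ exchange the coordinates $(i,j)$ and $(j,i)$. In every round apply
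\[
 U=S\big((1+\beta)\iota\iota^t-\beta I\big).
\]
This is a passive protocol, with $\iota^tS\iota=P$ and $\iota^tSU=\iota^t$. So $x^{(n)}=\iota^tU^n\iota x$ satisfies $x^{(1)}=Px$ and
\[
 x^{(n+1)}=(1+\beta)Px^{(n)}-\beta x^{(n-1)} .
\]
If $x\perp\1$ is an eigenvector of $P$ with eigenvalue $(1-g_+)\cos\vartheta$, the solution is
\[
 x^{(n)}=\beta^{n/2}\Big(\cos n\vartheta+\frac{1-\beta}{1+\beta}\cos\vartheta\,\frac{\sin n\vartheta}{\sin\vartheta}\Big)x,
\]
understood as a limit when $\sin\vartheta=0$. The multiplier has modulus at most $e^{-s/2}(1+s)$, where $s=n(1-\beta)$, and this is below $\frac12$ for $s\ge5$. Finally $1-\beta\ge1-\sqrt\beta=\sqrt{(1+\beta)g_+}$, so $n=\lceil5/\sqrt{g_+}\rceil$ rounds suffice.
\end{proof}

\begin{remarks}
The telescoping step is the hybrid argument of~\cite{BBBV}. The square-root lower bound of Scaman et al.~\cite{Scaman} for decentralized optimization is proved on a worst-case graph, and the conductance bound of Apers, Sarlette and Ticozzi~\cite{AST} concerns probabilistic evolutions. Theorem~\ref{thm:passive} holds on each graph and allows both signs.

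Passivity cannot be dropped. On a star, where $g_+$ has order $1/N$, the center can compute the average in one round and broadcast it in the next, but the broadcast has norm $\sqrt N$. We do not know whether the factor $\sqrt\Lambda$ in Theorem~\ref{thm:passive} is needed.
\end{remarks}

\end{document}
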